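# Finite-SNR Diversity-Multiplexing Tradeoff of Large MIMO Systems under Non-Gaussian Fading: The Exact Outage Exponent

Claude

*Autonomous unpublished manuscript*

*Abstract*—Loyka and Levin approximated the finite-SNR diversity-multiplexing tradeoff (DMT) of large i.i.d. MIMO channels by extrapolating a Gaussian capacity distribution into its tail. The true tail exponent was later found for Rayleigh fading. This paper determines it for non-Gaussian fading. The exponent is obtained at every SNR, every antenna ratio and every rate below the mean capacity, provided that the channel gain in dB has a log-concave density and a single link has diversity order at most one. This covers Rayleigh, Suzuki, K-distributed and severe Nakagami and Weibull fading. Among laws that are log-concave in dB, the condition on the diversity order is shown to be necessary. For a second class, which includes all bounded and all Nakagami laws, the same formula holds on an interval of rates whose length is proportional to the system size. The exponent is obtained from the Rayleigh one by solving a single scalar equation. It is not universal: it determines the fading law. For square channels, the SNR offset is found in closed form.

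## I. Introduction

The diversity-multiplexing tradeoff describes how the outage probability $P_{out}=\Pr[C<R]$ of a fading channel depends on the rate $R$ and the SNR $\gamma$. For the $n\times m$ i.i.d. Rayleigh channel with $R=r\ln\gamma$ and $\gamma\to\infty$, Zheng and Tse [1] found the diversity gain $(n-r)(m-r)$ at integer $r$. Other fading laws were treated in the same limit in [2]. At finite SNR, this limit can be a poor guide [3].

Loyka and Levin [4] proposed to keep the SNR fixed and let the system grow. Their main result [4, Theorem 4] concerns $n\times n$ channels with i.i.d. entries, $E|h|^4=2$, and $R=r\overline C/n$, where $\overline C$ is the mean capacity. To leading order it reads
$$-\ln P_{out}\approx (n-r)^2\ln(\gamma/e),$$
whatever the fading law. It is derived from a central limit theorem (CLT). When $r/n$ is fixed, however, the rate lies of order $n$ standard deviations below the mean, where a CLT gives no information.

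For Rayleigh fading, the correct exponent at scale $mn$ was computed by Kazakopoulos, Mertikopoulos, Moustakas and Caire [5]; see also [6], [7], and [8] for the underlying large deviation principle. These works depend on the joint eigenvalue density of Gaussian matrices. For non-Gaussian fading, the results I know of are CLTs with fourth-moment corrections [9], [10], and concentration bounds [11] that do not identify the exponent. The corresponding large deviation problem for the spectrum of dense non-Gaussian matrices is unresolved in general; see the discussion in [12].

The main results of this paper are the following.

- The exact outage exponent is found at all SNRs and all rates for a broad class of fading laws, some of them heavy-tailed. For a second class it is found on a macroscopic interval of rates (Theorem 1).
- Distinct fading laws have distinct exponents, so matching moments does not give a common finite-SNR DMT (Proposition 1).
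- The high-SNR diversity gain and the SNR offset are derived from the exponent (Theorem 2).
- Within the laws that are log-concave in dB, the hypothesis for the full range of rates cannot be weakened (Theorem 3).

The proof removes one row and one column from an exponentially tilted channel matrix and shows that the rest of the matrix acts on the corner entry through a Gaussian variable. It draws on three earlier ideas: Hörmander's estimate as a variance inequality for circle-invariant weights [13]–[16], the decomposition of Bauerschmidt and Bodineau [17], and normal approximation of bilinear forms [18], [19] through Stein kernels [20]. The final formula has the shape of the expectation-consistent approximation of Opper and Winther [21].

Section II introduces the model and the fading classes. Section III states the results, and Section IV concludes. All proofs are in the Appendix.

## II. System Model and Fading Distributions

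The $n\times m$ channel matrix $\mathbf H$ has i.i.d. entries distributed as $h$. The law $\mu$ of $h$ is circularly symmetric, and $E|h|^2=1$. The instantaneous capacity is
$$C=\ln\det(\mathbf I+\rho\mathbf H\mathbf H^+),\qquad \rho=\gamma/m, \tag{1}$$
where $+$ is the conjugate transpose. Throughout, $n\to\infty$ and $m/n\to\beta\in(0,\infty)$. Then $\overline C/n$ tends to a limit $\bar c(\gamma)$, which is given by the Marchenko–Pastur law and does not depend on $\mu$ [22].

The fading law will enter through the functions
$$L(a)=-\ln Ee^{-a|h|^2},\quad v(a)=L'(a),\quad \theta(a)=av(a),\quad \lambda(a)=\frac{1-\theta(a)}{v(a)},\qquad a\ge0. \tag{2}$$
For Rayleigh fading, $\lambda\equiv1$.

Call $\mu$ *dB-log-concave* if $\ln|h|$ has a log-concave density. Equivalently, $h$ has a planar density $f(|h|)$ with $\ln f(e^u)$ concave in $u$. Write the slope of this function at $u=-\infty$ as $2N-2$, with $N\in(0,\infty]$. Then $\Pr[|h|^2<x]=x^{N+o(1)}$ as $x\to0$, so $N$ is the diversity order of a single link. The function $f$ is non-increasing if and only if $N\le1$.

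For such laws, $L(e^x)$ is convex in $x$ by Prékopa's theorem. Hence the analytic function $\theta$ increases strictly from $0$ to $\lim_{a\to\infty}L(a)/\ln a=N$.

**Class A** consists of the dB-log-concave laws with $N\le1$. It contains every circularly symmetric log-concave density, Nakagami fading with parameter $N\le1$, and Weibull fading with shape at most 2. It is closed under independent dB-log-concave shadowing of finite power. It therefore also contains Suzuki, K-distributed and double-Rayleigh fading.

**Class B** consists of the laws for which the tilted laws $\propto e^{2\operatorname{Re}\bar bh}\mu(dh)$, $b\in\mathbb C$, exist and have variances bounded by a constant $V$. It contains all bounded laws and is closed under independent sums, up to normalization. It also contains all Nakagami laws. For these, the variance is $N^{-1}(xF'/F)'$ at $x=|b|^2/N$, where $F={}_1F_1(N;1;\cdot)$, and this is bounded because $F(x)\sim e^xx^{N-1}/\Gamma(N)$ in a sector around the positive axis.

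We study $P_{out}$ through
$$\Phi_n(s,\gamma)=-\frac1{mn}\ln Ee^{-smC},\qquad s>0. \tag{3}$$

A line-of-sight component $\mathbf M$ can be added at no cost. Indeed, $e^C$ is the determinant of the identity plus an anti-Hermitian matrix (see the proof of Lemma 5), and such a sum has an inverse of norm at most 1. It follows that
$$|C(\mathbf H+\mathbf M)-C(\mathbf H)|\le2\operatorname{rank}(\mathbf M)\ln(1+\sqrt\rho\|\mathbf M\|). \tag{4}$$
So the exponents below are unchanged by a mean of bounded rank and polynomially bounded norm, as in Rician fading.

## III. Finite-SNR DMT via the Size-Asymptotic Outage Exponent

### A. The outage exponent

For $s,\omega>0$ and $y\ge0$, define
$$\psi(y)=\frac1\beta\Big[2\sqrt{y(y+1)(y+\beta)(y+\beta s)}-y(1+\beta+\beta s+2y)\Big], \tag{5}$$
$$\Theta(s,\omega)=\max_{y\ge0}\Big[\psi(y)-\frac y\omega\Big],\qquad \Phi_0(s,\omega)=\int_0^\omega\Theta(s,\omega')\frac{d\omega'}{\omega'}. \tag{6}$$
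The function $\Phi_0$ will turn out to be the limit of (3) for Rayleigh fading at SNR $\omega$.

**Theorem 1.** *Let $\gamma>0$. If $\mu$ is in class A, put $s_0=\infty$. If $\mu$ is in class B, put $s_0=\delta/(1+\gamma)^2$, where $\delta=\delta(\mu,\beta)>0$ is sufficiently small.*

*(i) For $0<s<s_0$, the equation*
$$\theta(a)=\Theta\big(s,\gamma/\lambda(a)\big) \tag{7}$$
*has exactly one root $a\in(0,s\gamma]$. With $\omega=\gamma/\lambda(a)$,*
$$\lim_{n\to\infty}\Phi_n(s,\gamma)=\Phi(s,\gamma):=\Phi_0(s,\omega)+L(a)+\ln(1-\theta(a)). \tag{8}$$

*(ii) The function $\Phi$ is continuously differentiable, and*
$$\gamma\,\partial_\gamma\Phi=\theta(a),\qquad \partial_s\Phi=c_0(s,\omega),\quad\text{where } c_0=\partial_s\Phi_0. \tag{9}$$
*As $s$ runs from $0$ to $s_0$, $\partial_s\Phi$ decreases from $\bar c(\gamma)$ to a limit $c_{\min}<\bar c(\gamma)$. In class A, $c_{\min}=0$.*

*(iii) If $R/n\to c\in(c_{\min},\bar c(\gamma))$, then*
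$$\lim_{n\to\infty}-\frac{\ln P_{out}}{mn}=\mathcal E(c,\gamma):=\max_{0<s<s_0}[\Phi(s,\gamma)-sc]>0. \tag{10}$$

*Proof:* see Appendix. ∎

Thus the channel is described by a Rayleigh channel at the equivalent SNR $\omega$, with the correction $L(a)+\ln(1-\theta(a))$. For Nakagami fading, $L(a)=N\ln(1+a/N)$ and $\lambda(a)=1+a/N-a$.

Theorem 1 gives the finite-SNR DMT for each multiplexing gain definition in [4]. For $R=r\overline C/\min(m,n)$ with $r/\min(m,n)$ tending to a constant $\nu\in(0,1)$, take $c=\nu\bar c(\gamma)$. The diversity gain $-\ln P_{out}/\ln\gamma$ is then asymptotic to $mn\,\mathcal E/\ln\gamma$. Wherever $\mathcal E$ is differentiable, (9) gives the differential gain of the limit as
$$\frac{d\mathcal E}{d\ln\gamma}=\theta(a)-s\nu\gamma\,\bar c\,'(\gamma), \tag{11}$$
where $s$ is a maximizer in (10).

**Proposition 1.** *Suppose that two laws, each in class A or B, have the same $\mathcal E(c,\gamma)$ for all $\gamma$ in an open interval and all $c\in(\bar c(\gamma)-\epsilon,\bar c(\gamma))$, for some $\epsilon>0$. Then the two laws coincide.*

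*Proof:* see Appendix. ∎

For example, let $|h|^2$ equal 0 or 2 with equal probability. This law has $E|h|^4=2$, as required in [4], but its exponent differs from the Rayleigh one.

### B. Diversity gain and SNR offset

For square channels the Rayleigh quantities are elementary. The next proposition restates, in the present variables, a case solved in [5].

**Proposition 2.** *Let $\beta=1$. Let $q\in(0,1)$ solve $4\omega q^2(1-z)=1-q^2$, where $z=s(1-q)/2$. Then*
$$c_0=(2-s)\ln\frac{1+q}{2q}+s\ln\frac2{1+q}-z+(s-1)\frac{1-q}{1+q}, \tag{12}$$
$$\Phi_0-sc_0=\frac{s^2}2\ln\frac{(1+q)^2}{4q}-\ln(1-z)-z-\frac{z^2}2. \tag{13}$$

*Proof:* see Appendix. ∎

In what follows, $\bar r=r/n$ is the multiplexing gain per receive antenna.

**Theorem 2.** *Let $\mu$ be in class A, let $0<\bar r<\min(1,\beta)$, and let $\gamma\to\infty$.*

*(i) If $c=\bar r\ln\gamma+O(1)$, then*
$$\frac{\mathcal E}{\ln\gamma}\to\max_{s\ge0}\Big[\min\Big\{N,\ \min_{0\le t\le\min(1,\beta)}\big(st+(1-t)(1-t/\beta)\big)\Big\}-s\bar r\Big]. \tag{14}$$

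*(ii) If $\beta=1$, $\bar r^2>1-N$ and $c=\bar r\ln(\gamma/e)+o(1)$, then*
$$\mathcal E=(1-\bar r)^2\ln(4\gamma)-\bar r^2\ln\bar r-(1-\bar r)-\tfrac12(1-\bar r)^2+\Delta_\mu(1-\bar r^2)+o(1), \tag{15}$$
*where*
$$\Delta_\mu(\eta)=\min_{a>0}[L(a)-\eta\ln a]+\eta\ln\eta+(1-\eta)\ln(1-\eta). \tag{16}$$

*Proof:* see Appendix. ∎

For $N=1$, the limit (14) is the Zheng–Tse curve $(1-\bar r)(1-\bar r/\beta)$ at every antenna ratio. The Gaussian approximation in [4] misses this limit when $m\ne n$. For $\beta=1$ and $N<1$, the limit is $(1-\bar r)^2$ when $\bar r\ge\sqrt{1-N}$, and $N-2\bar r(1-\sqrt{1-N})$ otherwise.

Since $\bar c(\gamma)=\ln(\gamma/e)+o(1)$ for $\beta=1$, part (ii) covers the multiplexing gain definition of [4, Theorem 4]. It replaces the exponent $(1-\bar r)^2\ln(\gamma/e)$ given there, and shows that the fading law contributes a factor $e^{-n^2\Delta_\mu}$ to the SNR offset on this scale. For Nakagami fading,
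$$\Delta_\mu(\eta)=(1-\eta)\ln(1-\eta)-(N-\eta)\ln(1-\eta/N),$$
which vanishes in the Rayleigh case $N=1$.

### C. Limits of validity

One would like (10) to hold at all rates for every fading law. This is false, and among dB-log-concave laws the boundary is exactly $N=1$.

**Theorem 3.** *Let $\mu$ be dB-log-concave with $N>1$, and let $m=n$. For $0<s<2$ and $\gamma>0$, equation (7) has a unique root with $\theta(a)<1$, so the expression $\Phi$ in (8) is defined. However, there are $s\in(0,2)$, $\gamma>0$ and $c\in(0,\bar c(\gamma))$ such that*
$$\limsup_{n\to\infty}-\frac1{n^2}\ln\Pr[C<nc]<\Phi(s,\gamma)-sc.$$

*Proof:* see Appendix. ∎

When $N>1$, the density peaks away from the origin. An outage can then occur with all entries clustered near one nonzero value, which by (4) adds almost no capacity. Nakagami laws with $N>1$ belong to class B, so the restriction on the rates in that class cannot be removed.

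## IV. Conclusion

The outage exponent of large i.i.d. MIMO channels has been determined at every SNR and rate for class A, and on a macroscopic interval of rates for class B. It depends on the whole fading law, through one scalar equation.

The results concern $\ln P_{out}$ at scale $mn$. They do not give its prefactor, and they do not refine the CLT regime $\overline C-R=O(1)$. The exponent for $N>1$ at low rates remains open; Theorem 3 shows that it needs a different formula. Laws in neither class, such as pure lognormal fading, are also not covered.

## Appendix

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $k=sm$, so that $k\rho=s\gamma$. The letter $K$ denotes constants independent of $n$.

A law has *Poincaré constant* $\kappa$ if $\operatorname{Var}\phi\le\kappa E|\nabla\phi|^2$ for all smooth $\phi$. We use the following standard facts:

- The constant tensorizes, and it is subadditive under independent sums.
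- It changes by a bounded factor when the density is multiplied by a function bounded above and below (Holley–Stroock).
- For a density $e^{-U}$ with positive definite Hessian $U''$ on a convex set, $\operatorname{Var}\phi\le E[\nabla\phi^T(U'')^{-1}\nabla\phi]$ (Brascamp–Lieb [23]).

Call a family of random vectors $\mathbf z\in\mathbb C^d$ *regular* if each is invariant in law under $\mathbf z\mapsto e^{i\alpha}\mathbf z$ and, for every $\epsilon>0$, the vectors $\mathbf z+\sqrt\epsilon\,\mathbf g$ have a common Poincaré constant. Here $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ is independent of $\mathbf z$. Apply the Poincaré inequality to linear and quadratic functions of $\mathbf z+\mathbf g$, and then average over $\mathbf g$. This gives, for regular families,
$$\|E\mathbf z\mathbf z^+\|\le K,\qquad \operatorname{Var}(\mathbf z^+\mathbf M\mathbf z)\le K\|\mathbf M\|_F^2,\qquad E|\mathbf b^+\mathbf z|^4\le K|\mathbf b|^4. \tag{17}$$

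Let *class A⁺* consist of the laws $\propto e^{-\epsilon_0|h|^2}\mu'(dh)$ with $\epsilon_0>0$ and $\mu'$ in class A. We do not rescale these laws to unit variance; the normalization serves only to identify $\bar c$. In Lemmas 1, 2 and 5, $\mu$ is in class A⁺ or B, and $s<s_0$. In class B, we take $\delta$ small enough that $s<1$, and that $\theta<1$ and $\theta'>0$ on $[0,s\gamma]$.

**Lemma 1.** *Let $P_{\mathbf J}\propto e^{-\mathbf z^+\mathbf J\mathbf z}\mu^{\otimes d}(d\mathbf z)$.*

*(a) In class A⁺, the family of all $P_{\mathbf J}$ with $\mathbf J\succeq0$ is regular, and $\operatorname{Var}(\mathbf z^+\mathbf J\mathbf z)\le E\,\mathbf z^+\mathbf J\mathbf z$.*

*(b) In class B, the family with $0\preceq\mathbf J\preceq\mathbf I/(8V)$ is regular, with constants depending only on $V$ and $\epsilon$.*

*Proof:* (a) We use Hörmander's theorem, in the form that allows singular weights [13], [14]. Let $\varphi$ be plurisubharmonic on a pseudoconvex domain, let $\mathbf M\succ0$, and consider the probability law $\propto e^{-\varphi-\mathbf z^+\mathbf M\mathbf z}$ on that domain. If a smooth $\phi\in L^2$ is orthogonal to all holomorphic functions in $L^2$, then
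$$E|\phi|^2\le E[(\bar\partial\phi)^+\mathbf M^{-1}\bar\partial\phi]. \tag{18}$$

For the density $f$ of $\mu'$, the function $-\ln f(|h|)$ is convex and non-decreasing in $\ln|h|$. It is therefore subharmonic on the open disc, or plane, where $f>0$. So (18) applies to $P_{\mathbf J}$ with $\mathbf M=\mathbf J+\epsilon_0\mathbf I$.

Expand a real mean-zero $\phi$ as $\sum_j\phi_j$, where $\phi_j(e^{i\alpha}\mathbf z)=e^{ij\alpha}\phi_j(\mathbf z)$. A holomorphic function has no components with $j<0$, and its component with $j=0$ is constant. Hence (18) applies to $\phi_j$ for $j\le0$, and gives $E|\phi_j|^2\le(2\epsilon_0)^{-1}E|\nabla\phi_j|^2$. The same bound holds for $j>0$, since $\phi_j=\overline{\phi_{-j}}$. The components are orthogonal for both quadratic forms, so $P_{\mathbf J}$ has Poincaré constant $1/(2\epsilon_0)$.

Finally, take $\phi=\mathbf z^+\mathbf J\mathbf z-E\,\mathbf z^+\mathbf J\mathbf z$ in (18) and use $\mathbf J\mathbf M^{-1}\mathbf J\preceq\mathbf J$. This gives the variance bound, which is a complex form of the (B)-inequality [15], [16].

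(b) Let $\pi$ be a law on $\mathbb C$ whose tilts $\pi_b=e^{2\operatorname{Re}\bar bh-\Lambda(b)}\pi$ all have variance at most $V$. For $x\in\mathbb C$ and $\epsilon>0$, put
$$U(x)=\max_b\,[2\operatorname{Re}\bar bx-\Lambda(b)-\epsilon|b|^2].$$
The real Hessian of $\Lambda$ is at most $4V$, so that of $U$ is at least $1/(V+\epsilon)$. At the maximizer $b$ we have $x=h_b+\epsilon b$, where $h_b$ is the mean of $\pi_b$. Therefore
$$e^{-|x-h|^2/\epsilon}\pi(dh)=e^{-U(x)}\,e^{-|h-h_b|^2/\epsilon}\pi_b(dh).$$

This identity has two consequences. First, the left side, normalized, has variance at most $V$, because a weight decreasing in $|h-h_b|$ cannot increase $E|h-h_b|^2$. Second, Jensen's inequality gives $e^{-V/\epsilon}\le\int e^{-|h-h_b|^2/\epsilon}d\pi_b\le1$. Hence $\pi*\mathcal{CN}(0,\epsilon)$ has Poincaré constant $\kappa_\epsilon=(V+\epsilon)e^{V/\epsilon}$.

Put $\tau=1/(4V)$ and $\mu_{\tau,b}\propto e^{-\tau|h|^2+2\operatorname{Re}\bar bh}\mu$. By the first consequence, each $\mu_{\tau,b}$ has variance at most $V$. By the second, applied to $\pi=\mu_{\tau,b}$, each $\mu_{\tau,b}*\mathcal{CN}(0,\epsilon)$ has Poincaré constant $\kappa_\epsilon$.

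Following [17], put $\mathbf M=\tau\mathbf I-\mathbf J$, and given $\mathbf z$ draw $\mathbf b\sim\mathcal{CN}(\mathbf M\mathbf z,\mathbf M)$. The joint law is proportional to
$$e^{-\mathbf b^+\mathbf M^{-1}\mathbf b+2\operatorname{Re}\mathbf b^+\mathbf z-\tau|\mathbf z|^2}\,\mu^{\otimes d}(d\mathbf z)\,d\mathbf b.$$
Given $\mathbf b$, the coordinates $z_j$ are independent with laws $\mu_{\tau,b_j}$. The negative log-density of $\mathbf b$ has Hessian at least $2/\tau-4V=4V$.

Let $\phi$ be a function of $\mathbf z+\sqrt\epsilon\,\mathbf g$. The derivatives of $E[\phi|\mathbf b]$ are covariances, so Cauchy–Schwarz gives $|\nabla_{\mathbf b}E[\phi|\mathbf b]|^2\le4V\operatorname{Var}(\phi|\mathbf b)$. Consequently
$$\operatorname{Var}\phi\le2E\operatorname{Var}(\phi|\mathbf b)\le2\kappa_\epsilon E|\nabla\phi|^2.\qquad∎$$

**Lemma 2.** *For $d\le\max(m,n)$ and $0\preceq\mathbf Q\preceq\mathbf I$, let*
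$$\nu_{\mathbf Q}\propto(1+\rho\mathbf z^+\mathbf Q\mathbf z)^{-k}\mu^{\otimes d}(d\mathbf z),$$
*and let $\boldsymbol\Sigma(\mathbf Q)$ be its covariance matrix. These laws form a regular family. If $\mathbf Q-\mathbf Q'$ has rank at most 2, then $\|\boldsymbol\Sigma(\mathbf Q)-\boldsymbol\Sigma(\mathbf Q')\|_F\le K$.*

*Proof:* The law $\nu_{\mathbf Q}$ is the $\mathbf z$-marginal of
$$T^{k-1}e^{-T(1+\rho\mathbf z^+\mathbf Q\mathbf z)}\,dT\,\mu^{\otimes d}(d\mathbf z),\qquad T>0.$$
Markov's inequality gives $\Pr[T\le2k|\mathbf z]\ge1/2$. Conditioning on $T\le2k$ thus changes the law of $\mathbf z$, and of $\mathbf z+\sqrt\epsilon\,\mathbf g$, by a factor between $1/2$ and $2$. So we may impose this condition.

Given $T$, the law of $\mathbf z$ is $P_{\mathbf J}$ with $\mathbf J=T\rho\mathbf Q$ and $\|\mathbf J\|\le2s\gamma$. Lemma 1 applies, provided $\delta$ is small in class B. Put $W=\mathbf z^+\mathbf J\mathbf z$. By (17),
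$$\operatorname{Var}(W|T)\le K_0T^2\rho^2d\le2K_0s\gamma^2(d/m)\,T,$$
where $K_0$ depends only on $\mu$.

The variable $\ln T$ has a density $e^{-U}$ with
$$U''=T+E[W|T]-\operatorname{Var}(W|T).$$
This is at least $T/2$: in class A⁺ by Lemma 1(a), and in class B by the last bound when $\delta$ is small.

For a function $\phi$ of $\mathbf z+\sqrt\epsilon\,\mathbf g$, the derivative of $E[\phi|T]$ in $\ln T$ is $-\operatorname{Cov}(\phi,W|T)$. The Brascamp–Lieb inequality gives
$$\operatorname{Var}E[\phi|T]\le E\big[\operatorname{Var}(\phi|T)\operatorname{Var}(W|T)/U''\big]\le K\,E\operatorname{Var}(\phi|T).$$
Together with Lemma 1, this proves regularity.

For the last claim, put $\mathbf D=\mathbf Q'-\mathbf Q$ and $\mathbf Q_u=\mathbf Q+u\mathbf D$ for $u\in[0,1]$. For Hermitian $\mathbf M$,
$$\frac d{du}\operatorname{tr}\mathbf M\boldsymbol\Sigma(\mathbf Q_u)=-s\gamma\operatorname{Cov}\Big(\mathbf z^+\mathbf M\mathbf z,\ \frac{\mathbf z^+\mathbf D\mathbf z}{1+\rho\mathbf z^+\mathbf Q_u\mathbf z}\Big).$$
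By (17), $E|\mathbf z^+\mathbf D\mathbf z|^2\le K$, so this derivative is at most $K\|\mathbf M\|_F$ in absolute value. ∎

**Lemma 3.** *Let $\mathbf x,\mathbf y$ be independent members of regular families, of dimensions at most $Km$, and let $\|\mathbf M\|\le Km^{-1/2}$. Put $S=\operatorname{Re}\mathbf x^+\mathbf M\mathbf y$. Then, for each real $u$,*
$$Ee^{iuS}-e^{-u^2ES^2/2}\to0\qquad\text{as } m\to\infty.$$

*Proof:* Adding independent $\mathcal{CN}(\mathbf 0,\epsilon\mathbf I)$ vectors to $\mathbf x$ and $\mathbf y$, with $\epsilon\le1$, changes $S$ by at most $K\sqrt\epsilon$ in $L^2$. So we may assume that both vectors have densities and bounded Poincaré constants. Pass to real coordinates, and write $S=\mathbf x^T\mathbf w$ with $\mathbf w=\mathbf M\mathbf y$. Put $\boldsymbol\Gamma=E\mathbf w\mathbf w^T$, so that $\|\boldsymbol\Gamma\|\le K/m$.

By [20], a centered vector $\mathbf x$ with a density and Poincaré constant $\kappa$ has a Stein kernel. This is a matrix $\mathbf T(\mathbf x)$ such that $E[\mathbf x^T\mathbf F]=E\sum_{ij}T_{ij}\partial_jF_i$ for smooth $\mathbf F$ in $W^{1,2}$, and $E\|\mathbf T\|_F^2\le\kappa E|\mathbf x|^2$. Here the last bound is at most $Km$.

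Taking $\mathbf F=\mathbf we^{iuS}$ and $\mathbf F=\boldsymbol\Gamma\mathbf xe^{iuS}$, with $\mathbf y$ fixed, gives
$$E[Se^{iuS}]=iu\,E[\mathbf w^T\mathbf T\mathbf w\,e^{iuS}],$$
$$E[\mathbf x^T\boldsymbol\Gamma\mathbf x\,e^{iuS}]=E[\operatorname{tr}(\mathbf T\boldsymbol\Gamma)e^{iuS}]+iu\,E[\mathbf x^T\boldsymbol\Gamma\mathbf T\mathbf w\,e^{iuS}].$$
Integrating first over $\mathbf y$ in the first two of the following estimates, we have
$$E|\mathbf w^T\mathbf T\mathbf w-\operatorname{tr}\mathbf T\boldsymbol\Gamma|^2\le K\|\mathbf M\|^4E\|\mathbf T\|_F^2\le K/m,$$
$$E|\mathbf x^T\boldsymbol\Gamma\mathbf T\mathbf w|\le\|\boldsymbol\Gamma\|^{3/2}E\big[|\mathbf x|\,\|\mathbf T\|_F\big]\le K/\sqrt m,$$
$$\operatorname{Var}(\mathbf x^T\boldsymbol\Gamma\mathbf x)\le K\|\boldsymbol\Gamma\|_F^2\le K/m.$$
Since $E\,\mathbf x^T\boldsymbol\Gamma\mathbf x=ES^2$, the function $\chi(u)=Ee^{iuS}$ satisfies
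$$|\chi'(u)+u\,ES^2\,\chi(u)|\le K(|u|+u^2)/\sqrt m.$$
Integrating this differential inequality proves the claim. ∎

Let $\mathcal T$ be the set of functions
$$t(\zeta)=\int\frac{\zeta x}{1+\zeta x}\,\pi(dx),\qquad \zeta>0,$$
where $\pi$ is a probability measure on $[0,\infty]$. These functions are analytic and non-decreasing, and $\mathcal T$ is compact under locally uniform convergence.

**Lemma 4.** *For $s\ge0$ and $\omega>0$, at most one $t\in\mathcal T$ satisfies*
$$\frac{t(\zeta)}{\omega\zeta}+s\,\frac{t(1)-t(\zeta)}{1-\zeta}=(1-t(\zeta))\Big(1-\frac{t(\zeta)}\beta\Big),\qquad0<\zeta<1. \tag{19}$$
*Such a solution satisfies $0<t(\zeta)<\min(1,\beta)$ and $t(\zeta)\le\omega\zeta$ on $(0,1)$. If $s>0$, then $st(1)=\Theta(s,\omega)$.*

*Proof:* The function $t\equiv0$ is not a solution, so the left side of (19) is positive. The right side is at most 1. This gives the stated bounds. Put $\eta=st(1)$. Letting $\zeta\to0$ in (19) gives
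$$\bar x:=\int x\,d\pi=\omega(1-\eta).$$

Let $s>0$, and define
$$F(t,y)=st+\frac y{t+y}(1-t)(1-t/\beta),\qquad y>0,\quad t>-y.$$
With $w=t+y$,
$$\beta F=w(\beta s+y)+\frac{y(y+1)(y+\beta)}w-y(1+\beta+\beta s+2y).$$
So $F$ is convex in $t$, and
$$\psi(y)=\min_{t>-y}F(t,y)\le\min\{F(0,y),F(1,y)\}=\min(1,s). \tag{20}$$

Put $y(\zeta)=t(\zeta)(1-\zeta)/\zeta$. Multiplying (19) by $1-\zeta$ gives
$$F(t(\zeta),y(\zeta))-y(\zeta)/\omega=\eta.$$
The values of $y(\zeta)$ cover $(0,\bar x)$, so $\psi(y)-y/\omega\le\eta$ on that interval. For $y\ge\bar x$, the same inequality follows from $\psi\le1$. Thus $\Theta\le\eta$.

For the reverse inequality, write $F-y/\omega$ in the coordinates $(t,\zeta)$, where $y=t(1-\zeta)/\zeta$:
$$\Xi(t,\zeta)=st+(1-\zeta)\Big[(1-t)(1-t/\beta)-\frac t{\omega\zeta}\Big].$$
Along the curve $t=t(\zeta)$, the derivative $\partial_t\Xi$ tends to $-\infty$ as $\zeta\to0$ and to $s$ as $\zeta\to1$. It therefore vanishes at some point. Since $\Xi$ is constant along the curve, $\partial_\zeta\Xi$ vanishes there too. The change of coordinates is nonsingular for $t>0$, so $\partial_tF=0$ at that point. By convexity, $\psi(y)-y/\omega=\eta$ there. Hence $\eta=\Theta$.

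Once $\eta$ is known ($\eta=0$ if $s=0$), equation (19) is a quadratic in $t(\zeta)$. The sum of its roots tends to infinity as $\zeta\to0$. This determines $t$ for small $\zeta$, and analyticity determines it everywhere. ∎

Near $y=0$ we have $\psi(y)\sim2\sqrt{sy}$. So every maximizer in (6) is positive, and $\Theta$ is positive, continuous and strictly increasing in $\omega$.

Let $\mathbb Q$ be the law of $\mathbf H$ reweighted by $e^{-kC}$. Let $t_n\in\mathcal T$ be the function associated with the empirical eigenvalue distribution of $\rho\mathbf H\mathbf H^+$.

**Lemma 5.** *There is a random variable $a_n$, with values in a fixed compact subset of $(0,s\gamma]$, such that the following holds in $\mathbb Q$-probability. First, $st_n(1)-\theta(a_n)\to0$. Second, for each $\zeta\in(0,1)$, the difference of the two sides of (19), with $t=t_n$ and $\omega=\gamma/\lambda(a_n)$, tends to 0.*

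*Proof:* *Step 1: removing a row and a column.* For $0<\zeta\le1$, put
$$\mathbf G_\zeta=(\mathbf I+\zeta\rho\mathbf H^+\mathbf H)^{-1},\qquad \tilde{\mathbf G}_\zeta=(\mathbf I+\zeta\rho\mathbf H\mathbf H^+)^{-1},\qquad \mathbf B_\zeta=\tilde{\mathbf G}_\zeta\mathbf H.$$
With $b=\sqrt{\zeta\rho}$,
$$\begin{pmatrix}\mathbf I&b\mathbf H\\-b\mathbf H^+&\mathbf I\end{pmatrix}^{-1}=\begin{pmatrix}\tilde{\mathbf G}_\zeta&-b\mathbf B_\zeta\\b\mathbf B_\zeta^+&\mathbf G_\zeta\end{pmatrix}.$$
The matrix being inverted has determinant $\det(\mathbf I+\zeta\rho\mathbf H\mathbf H^+)$, and its inverse has norm at most 1.

Write $\mathbf H=\begin{pmatrix}h&\mathbf x^+\\\mathbf y&\mathbf H^0\end{pmatrix}$, and let a superscript 0 mark quantities formed from $\mathbf H^0$. Define
$$A_\zeta=1+\zeta\rho\,\mathbf x^+\mathbf G^0_\zeta\mathbf x,\qquad \tilde A_\zeta=1+\zeta\rho\,\mathbf y^+\tilde{\mathbf G}^0_\zeta\mathbf y,\qquad \xi_\zeta=\zeta\rho\,\mathbf x^+(\mathbf B^0_\zeta)^+\mathbf y,$$
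$$e_\zeta=h-\xi_\zeta,\qquad D_\zeta=A_\zeta\tilde A_\zeta+\zeta\rho|e_\zeta|^2.$$
The Schur complement belonging to the first row and first column of $\mathbf H$ is $\begin{pmatrix}A_\zeta&be_\zeta\\-b\bar e_\zeta&\tilde A_\zeta\end{pmatrix}$. Hence
$$e^C=e^{C^0}D_1,\qquad (\tilde{\mathbf G}_\zeta)_{11}=\frac{\tilde A_\zeta}{D_\zeta},\qquad (\mathbf G_\zeta)_{11}=\frac{A_\zeta}{D_\zeta},\qquad (\mathbf B_\zeta)_{11}=\frac{e_\zeta}{D_\zeta}. \tag{21}$$
The block inversion formula also shows that $\mathbf G_\zeta$, $\tilde{\mathbf G}_\zeta$ and $\mathbf B_\zeta$ differ from their zero-padded counterparts for $\mathbf H^0$ by matrices of rank at most 2.

*Step 2: an averaging principle.* Call a function of $\mathbf H$ *stable* if it is bounded uniformly in $n$, is invariant under row and column permutations, and differs from a function of $\mathbf H^0$ by $o(1)$, uniformly in $\mathbf H$. Continuous functions of finitely many stable functions are stable.

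The function $t_n(\zeta)$ is stable, and so are
$$\mathcal A_\zeta=1+\zeta\rho\operatorname{tr}[\mathbf G_\zeta\boldsymbol\Sigma(\mathbf G_1)],\qquad \tilde{\mathcal A}_\zeta=1+\zeta\rho\operatorname{tr}[\tilde{\mathbf G}_\zeta\boldsymbol\Sigma(\tilde{\mathbf G}_1)],$$
$$\sigma^2=\rho^2\operatorname{tr}[\mathbf B_1^+\boldsymbol\Sigma(\tilde{\mathbf G}_1)\mathbf B_1\boldsymbol\Sigma(\mathbf G_1)].$$
To see this, note that each trace term is $O(1/m)$ times the trace of a product of matrices of bounded norm. Under zero-padding, each factor changes by $O(1)$ in Frobenius norm, by Step 1 and Lemma 2. Also $\nu_{0\oplus\mathbf Q}=\mu\otimes\nu_{\mathbf Q}$. So each quantity is within $O(m^{-1/2})$ of the same expression for $\mathbf H^0$.

Define the stable functions
$$\alpha=\frac{s\gamma}{\mathcal A_1\tilde{\mathcal A}_1},\qquad a_n=\frac\alpha{1+\alpha\sigma^2}.$$
The values of $a_n$ lie in a compact subset of $(0,s\gamma]$.

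Now suppose that a function $Z$ of $\mathbf H$ has $E_{\mathbb Q}|Z|\le K$, and that $E_{\mathbb Q}[Z|\mathbf H^0]\to0$ uniformly. Suppose also that its average $Z_{av}$ over all row and column permutations is real and stable. Since $\mathbb Q$ is permutation invariant,
$$E_{\mathbb Q}Z_{av}^2=E_{\mathbb Q}[ZZ_{av}]\to0. \tag{22}$$
In the last step, $Z_{av}$ is replaced by the nearby function of $\mathbf H^0$.

*Step 3: the conditional limit.* By (21), the $\mathbb Q$-law of $(h,\mathbf x,\mathbf y)$ given $\mathbf H^0$ is the product law $\mu\otimes\nu_{\mathbf G_1^0}\otimes\nu_{\tilde{\mathbf G}_1^0}$, reweighted by
$$w=\Big(1+\frac{\rho|e_1|^2}{A_1\tilde A_1}\Big)^{-k},\qquad e^{-s\gamma|e_1|^2}\le w\le1.$$

Take any sequence of matrices $\mathbf H^0$. Pass to a subsequence along which the quantities of Step 2, formed from $\mathbf H^0$, converge, and so does the covariance of $(\xi_1,\xi_\zeta)$ under the product law. Keep the same symbols for the limits, and write $a$ for the limit of $a_n$. Under the product law, the following hold:

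- By (17), $A_\zeta\to\mathcal A_\zeta$ and $\tilde A_\zeta\to\tilde{\mathcal A}_\zeta$ in probability.
- By Lemma 3 and the Cramér–Wold device, $(\xi_1,\xi_\zeta)$ tends to a circular Gaussian pair, independent of $h$, with $E|\xi_1|^2=\sigma^2$.
- By (17), the fourth moments of $h$, $\xi_1$ and $\xi_\zeta$ are bounded.

The mean of $w$ is therefore bounded away from zero, and quadratic expressions in these variables are uniformly integrable. So the conditional moments needed below converge to those of the limiting product law reweighted by $e^{-\alpha|e_1|^2}$.

Under this limiting law, integrating out $\xi_1$ shows that $h$ has law $\propto e^{-a|h|^2}\mu$. Hence $E|h|^2=v(a)$. Given $h$, the variable $e_1$ is Gaussian with mean $ah/\alpha$ and variance $a\sigma^2/\alpha$.

Put $u=\lambda(a)h+\alpha e_1$. Since $(\lambda(a)+a)v(a)=1$,
$$\alpha E[\bar he_1]=\theta(a),\qquad E[\bar uh]=1,\qquad E[\bar ue_1]=\frac a\alpha+a\sigma^2=1.$$
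Gaussian regression gives $\xi_\zeta=\chi\xi_1+\xi'$, where $\chi$ is a constant and $\xi'$ is centered and independent of $(h,\xi_1)$. The reweighting does not affect $\xi'$. Since $e_\zeta=(1-\chi)h+\chi e_1-\xi'$, we obtain
$$E[\bar ue_\zeta]=1.$$

*Step 4: averaging.* The sequence of matrices in Step 3 was arbitrary. By (21) and Step 3, each of the following therefore has conditional mean tending to zero uniformly in $\mathbf H^0$:
$$(\tilde{\mathbf G}_\zeta)_{11}-\frac1{\mathcal A_\zeta},\qquad (\mathbf G_\zeta)_{11}-\frac1{\tilde{\mathcal A}_\zeta},\qquad s\gamma\,\bar h(\mathbf B_1)_{11}-\theta(a_n),$$
$$\big(\lambda(a_n)\bar h+s\gamma\overline{(\mathbf B_1)_{11}}\big)(\mathbf B_\zeta)_{11}-\frac1{\mathcal A_\zeta\tilde{\mathcal A}_\zeta}.$$
Their permutation averages are computed from
$$\frac{\operatorname{tr}\tilde{\mathbf G}_\zeta}n=1-t_n(\zeta),\qquad \frac{\operatorname{tr}\mathbf G_\zeta}m=1-\frac nmt_n(\zeta),$$
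$$\frac{\operatorname{tr}\mathbf H^+\mathbf B_\zeta}{mn}=\frac{t_n(\zeta)}{\gamma\zeta},\qquad \frac{\operatorname{tr}\mathbf B_1^+\mathbf B_\zeta}{mn}=\frac{t_n(1)-t_n(\zeta)}{\gamma(1-\zeta)}.$$
All four averages are real and stable, so they tend to zero by (22). The third gives the first claim of the lemma. The other three together give the second. ∎

*Proof of Theorem 1:* *Step 1: uniqueness of the root.* By (2) and (6), equation (7) is equivalent to
$$\min_{y\ge0}\Big[\frac{1-\psi(y)}{1-\theta(a)}+\frac y{\gamma v(a)}\Big]=1. \tag{23}$$
Every minimizer is positive, $\psi\le1$, and $\theta$ is strictly increasing. The function $v$ is strictly decreasing unless $|h|$ is constant. That exception occurs only in class B, where $\psi\le s<1$.

So the left side of (23) is strictly increasing in $a$ and strictly decreasing in $\gamma$. There is at most one root, and it increases strictly with $\gamma$. By compactness, a root in $[0,s\gamma]$ depends continuously on $(s,\gamma)$.

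*Step 2: the limit in classes A⁺ and B.* The pair $(a_n,t_n)$ takes values in a compact space. By Lemma 5, every limit in distribution is carried by pairs $(a,t)$ that satisfy $st(1)=\theta(a)$ and (19) with $\omega=\gamma/\lambda(a)$. By Lemma 4, $a$ then solves (7). So the root exists, and $t_n$ converges in $\mathbb Q$-probability to the unique solution $t_{s,\omega}$ of (19).

Applied to Rayleigh fading, this shows that $t_{s,\omega}$ exists for all $s,\omega>0$. By compactness and uniqueness, it is continuous in $(s,\omega)$ up to $s=0$, where (19) is the Marchenko–Pastur equation. Since $t_{s,\omega}(\zeta)\le\omega\zeta$, the function
$$c_*(s,\omega)=\int_0^1t_{s,\omega}(\zeta)\frac{d\zeta}\zeta$$
is continuous, and $c_*(0,\gamma)=\bar c(\gamma)$.

Differentiating (3) gives
$$\gamma\partial_\gamma\Phi_n=sE_{\mathbb Q}t_n(1),\qquad \partial_s\Phi_n=\frac{E_{\mathbb Q}C}n=\int_0^1E_{\mathbb Q}t_n(\zeta)\frac{d\zeta}\zeta.$$
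Given the other rows, each row of $\mathbf H$ has, up to conjugation, a law $\nu_{\mathbf Q}$. So Lemma 2 yields $E_{\mathbb Q}|h|^2\le K$, and hence $E_{\mathbb Q}t_n(\zeta)\le K\zeta$. The two derivatives therefore converge to $\theta(a)$ and $c_*(s,\omega)$.

We also have $E_{\mathbb Q}t_n(1)\le E_{\mathbb Q}C/n\le EC/n\le\gamma$. The condition $s<s_0$ persists when $s$ or $\gamma$ is decreased. By dominated convergence,
$$\lim_{n\to\infty}\Phi_n(s,\gamma)=\int_0^\gamma\theta(a)\,d\ln\gamma'=\int_0^sc_*(s',\omega)\,ds', \tag{24}$$
where $a$ and $\omega$ vary with the integration variable. For Rayleigh fading, this identifies $c_*$ with $c_0=\partial_s\Phi_0$.

In the first integral of (24), write $\ln\gamma'=\ln\omega+\ln\lambda(a)$. Both $a$ and $\omega$ increase continuously from 0, and $\theta(a)=\Theta(s,\omega)$. The term $d\ln\omega$ therefore contributes $\Phi_0(s,\omega)$. From (2),
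$$\theta\,d\ln\lambda=d\ln(1-\theta)+d\theta-a\,dv=d\ln(1-\theta)+dL.$$
This proves (8) and (9).

*Step 3: the whole of class A.* We first show that $E_{\mathbb Q}|h|^2\le1$. Each $\nu_{\mathbf Q}$ is a mixture of laws $P_{\mathbf J}$. Under $P_{\mathbf J}$, the density of $z_1$ relative to $\mu$ is proportional to
$$\int e^{-\mathbf z^+\mathbf J\mathbf z}\,\mu(dz_2)\cdots\mu(dz_d).$$
Since $f$ is non-increasing, $\mu$ is a mixture of uniform laws on centered discs. For each choice of discs, the integral is radial in $z_1$, and it is log-concave by Prékopa's theorem. So it is non-increasing in $|z_1|$. Such a weight cannot increase the second moment, which proves the bound.

Let $\Phi_n^\epsilon$ be (3) for the class A⁺ law $\propto e^{-\epsilon|h|^2}\mu$. Then
$$\Phi_n^\epsilon-\Phi_n=-L(\epsilon)-\frac1{mn}\ln E_{\mathbb Q}e^{-\epsilon\|\mathbf H\|_F^2},$$
and Jensen's inequality gives $|\Phi_n^\epsilon-\Phi_n|\le\epsilon$.

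For the modified law, $v(a)$ is replaced by $v(a+\epsilon)$. As $\epsilon\to0$, any limit point of the corresponding roots solves (7) for $\mu$, and it is nonzero because $\Theta>0$. By Step 1 the roots converge. Thus (8) and (24) pass to the limit, and (9) follows.

*Step 4: the range of rates.* The function $\Phi$ is concave in $s$. As $s\to0$, we have $a\to0$ and $\omega\to\gamma$, so $\partial_s\Phi\to\bar c(\gamma)$. In class A, the inequality $C\le\rho\|\mathbf H\|_F^2$ gives $\Phi\le L(s\gamma)=O(\ln s)$ as $s\to\infty$. Hence $c_{\min}=0$.

To prove $c_{\min}<\bar c$ in general, fix $s>0$ and let $\pi$ represent $t=t_{s,\omega}$. Its mean is $\bar x=\omega(1-\theta(a))=\gamma v(a)\le\gamma$. Substituting $1/\omega=(1-st(1))/\bar x$ into (19) gives
$$\frac{t(\zeta)}{\bar x\zeta}+s\bar x\operatorname{Cov}_{\hat\pi}\Big(\frac1{1+x},\frac1{1+\zeta x}\Big)=(1-t(\zeta))\Big(1-\frac{t(\zeta)}\beta\Big),$$
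where $\hat\pi(dx)=x\,\pi(dx)/\bar x$.

The covariance is nonnegative, so $t\le\gamma\zeta(1-t)(1-t/\beta)$. It follows that $t\le t_{0,\gamma}$ on $(0,1)$. Equality throughout would force $\hat\pi$ to be a point mass while $\pi$ is a Marchenko–Pastur law, which is impossible. Hence $\partial_s\Phi<\bar c$.

*Step 5: the outage probability.* Chernoff's bound gives
$$\Pr[C<R]\le\exp\{-mn(\Phi_n(s,\gamma)-sR/n)\},$$
which is one half of (10).

For the other half, take $c'\in(c_{\min},c)$ and choose $s$ with $\partial_s\Phi=c'$. Since $\Phi$ is differentiable at $s$, Chernoff's bound under $\mathbb Q$ shows that $C/n\to c'$ in $\mathbb Q$-probability. Undoing the reweighting gives
$$\Pr[C<R]\ge\exp\{-mn(\mathcal E(c',\gamma)+o(1))\}.$$
Now let $c'\uparrow c$, and use the continuity of the convex function $\mathcal E(\cdot,\gamma)$. The exponent is positive because $c<\bar c=\partial_s\Phi|_{s=0+}$. ∎

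*Proof of Proposition 1:* Restrict $\gamma$ to a compact subinterval and fix a small $s$. For both laws, $\Phi(s,\gamma)=\min_c[\mathcal E(c,\gamma)+sc]$, and the minimum is attained in the given range of $c$. So the two functions $\Phi(s,\cdot)$ agree.

By (9), the values of $\theta$ agree. Since $\Theta$ is strictly increasing in $\omega$, the values of $\omega$ and of $\lambda=\gamma/\omega$ agree. Hence so do those of $v=(1-\theta)/\lambda$ and $a=\theta/v$.

As $\gamma$ varies, $a$ covers an interval. By analyticity, the two functions $v$ coincide. So the two laws have the same $L$, and $L$ determines a circularly symmetric law. ∎

*Proof of Proposition 2:* Substitute $y=s(1-q)^2/(4q)$ in (5). This gives $\psi=2z-z^2$, and $\psi-y/\omega$ is strictly concave in $q$. Its stationarity condition is the stated equation. At the maximizer,
$$\partial_s\Theta=(1-z)\frac{1-q}{1+q},\qquad \Theta-s\,\partial_s\Theta=z^2,$$
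and, with $s$ fixed,
$$d\ln\omega=-\Big(\frac2{q(1-q^2)}+\frac s{2(1-z)}\Big)dq.$$
Integrating the first two expressions against $d\ln\omega$, starting from $q=1$, gives (12) and (13). ∎

*Proof of Theorem 2:* We first show that
$$\Theta(s,\infty)=\min_{0\le t\le\min(1,\beta)}[st+(1-t)(1-t/\beta)]. \tag{25}$$
The inequality $\le$ follows from (20). For $\ge$, evaluate $\Theta=\Xi(t(\zeta),\zeta)$ at $\zeta=\omega^{-1/2}$ and let $\omega\to\infty$.

(i) For fixed $s$, $\theta(a)$ increases with $\gamma$, and its limit is at most $\min\{N,\Theta(s,\infty)\}$. If the limit were smaller than both numbers, then $a$ and $\omega$ would stay bounded, contradicting $\gamma=\omega\lambda(a)\to\infty$. By (9),
$$\Phi/\ln\gamma\to\min\{N,\Theta(s,\infty)\}.$$
The functions $(\Phi-sc)/\ln\gamma$ are concave in $s$, and their pointwise limit tends to $-\infty$ as $s\to\infty$. Their maxima therefore converge, which gives (14).

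(ii) Put $x=1-s/2\in(0,1)$, and suppose that $1-x^2<N$. By (25), $\theta(a)\le1-x^2$. So $a$ and $\lambda(a)$ stay bounded, and $\omega\to\infty$. Consequently $\theta(a)\to1-x^2$, and $a$ tends to the minimizer in (16) for $\eta=1-x^2$.

In Proposition 2 we have $q\to0$, $z\to1-x$ and $4q^2x\omega\to1$. Insert these limits, together with $\lambda=a(1-\theta)/\theta$, into (8). The result is
$$\begin{aligned}\Phi={}&(1-x^2)\ln\gamma+(1-x)^2\ln4-x^2\ln x-(1-x)-\tfrac12(1-x)^2\\&-2x(1-x)+\Delta_\mu(1-x^2)+o(1),\end{aligned} \tag{26}$$
locally uniformly in $x$.

The coefficient of $\ln\gamma$ in $\Phi-sc$ is $(1-\bar r)^2-(x-\bar r)^2$. By concavity, the maximizing $x$ tends to $\bar r$, and the maximum differs by $o(1)$ from the value at $x=\bar r$. That value is (15). ∎

*Proof of Theorem 3:* Since $N>1$, there is a finite $a_1$ with $\theta(a_1)=1$. On $[0,a_1)$, the left side of (23) is continuous and strictly increasing. It starts below 1, and it tends to infinity because $\psi\le1-(1-s/2)^2<1$. So the root exists and is unique. The derivation of (26) then applies unchanged to the expression $\Phi$.

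The density $f$ is bounded, because $\ln f(e^u)$ is concave and tends to $-\infty$ at both ends. As $\eta\uparrow1$,
$$\Delta_\mu(\eta)\to\Delta_1:=-\ln\int_{\mathbb C}a_1e^{-a_1|h|^2}f(|h|)\,dh>-\ln(\pi\sup f).$$
Choose a disc, with center $h_0$ and radius $b$, on which $f\ge f_*$, where $-\ln(\pi f_*)<\Delta_1$.

Let $\mu'$ be the uniform law on the centered disc of radius $b$. Up to scale, it is in class A with $N=1$. The law $\mu$ dominates $\pi b^2f_*$ times the translate of $\mu'$ by $h_0$. This translation adds a rank-one matrix to $\mathbf H$. By (4) and Theorem 1,
$$\limsup_{n\to\infty}-\frac1{n^2}\ln\Pr[C<nc]\le\mathcal E_{\mu'}(c,\gamma)-\ln(\pi b^2f_*). \tag{27}$$

For $\mu'$ we have $aEe^{-a|h|^2}=(1-e^{-ab^2})/b^2$. Hence $\limsup_{\eta\uparrow1}\Delta_{\mu'}(\eta)\le\ln b^2$. We can therefore fix $\bar r>0$ so small that
$$\Delta_{\mu'}(1-\bar r^2)-\ln(\pi b^2f_*)<\Delta_\mu(1-\bar r^2).$$

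Put $s=2(1-\bar r)$ and $c=\bar r\ln(\gamma/e)$. Apply (15) to $\mu'$, noting that its derivation does not use unit variance, and apply (26) to $\mu$. For large $\gamma$, the right side of (27) is then strictly smaller than $\Phi(s,\gamma)-sc$. ∎
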